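# The dimensional crossover threshold in percolation is of the order of the inverse susceptibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider bond percolation on $\mathbb Z^d\times\mathbb Z^s$ with parameter $p<p_c(d)$ on the $\mathbb Z^d$-edges and $q$ on the $\mathbb Z^s$-edges. We prove that the critical value of $q$ is within absolute constant factors of $1/(s\chi)$, where $\chi$ is the mean cluster size on $\mathbb Z^d$. This proves, in every dimension, a conjecture of Sanchis and Silva and of Gomes, Sanchis and Silva. In particular, the crossover exponent equals the susceptibility exponent whenever either exists. For $d=2$, two layers already give a threshold of this order.

## 1. Introduction

In $\mathbb Z^d\times\mathbb Z^s$, declare edges parallel to $\mathbb Z^d$ open with probability $p$ and edges parallel to $\mathbb Z^s$ open with probability $q$, independently. Let $q_c(p)$ be the supremum of the values of $q$ for which there is almost surely no infinite cluster. Let $\chi=\chi_d(p)$ be the mean size of the cluster of the origin in $\mathbb Z^d$. It is finite for $p<p_c=p_c(d)$. The crossover exponent and the susceptibility exponent are
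$$\psi=\lim_{p\uparrow p_c}\frac{\log q_c(p)}{\log(p_c-p)},\qquad \gamma=-\lim_{p\uparrow p_c}\frac{\log\chi_d(p)}{\log(p_c-p)},$$
when these limits exist. The relation $\psi=\gamma$ was predicted in the physics literature [RC].

### Previous results

Sanchis and Silva [SS, Theorem 1] proved that $q_c\ge 1/(2s\chi)$. They conjectured that $q_c\le\beta/\chi$ for some constant $\beta$ [SS, Conjecture 2], and proved this for $d=1$.

Gomes, Sanchis and Silva [GSS] proved that $q_c\le 8d^2(p_c-p)$ near $p_c$, and restated the conjecture as their Conjecture 2. Their bound has the conjectured order only when $\chi\asymp(p_c-p)^{-1}$. This is known for $d\ge11$ [FH], is false for $d=2$, and is expected to be false for $3\le d\le 6$. To my knowledge, no upper bound of smaller order than $p_c-p$ was known.

The paper [GSS] also asks whether the crossover exponent of the layered graph $\mathbb Z^d\times\{0,\dots,l\}$ is strictly smaller than $\gamma$ for $2\le d\le5$. It notes that its method does not cover infinite-range models.

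### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for all $d,s\ge1$ and $0\le p<p_c(d)$,*
$$\frac1{2s\,\chi_d(p)}\le q_c(p)\le\frac{C}{s\,\chi_d(p)}.$$
*Consequently $\psi$ exists if and only if $\gamma$ exists, and then $\psi=\gamma$ for every $s$.*

The upper bound is the new part. Since $1/\chi\le 2d(p_c-p)$ by [AN], it also gives $q_c\le 2Cd(p_c-p)/s$.

Theorem 1 follows from two further results. A *symmetric layer* is an independent bond percolation on $\mathbb Z^d$, possibly of infinite range, whose edge probabilities are invariant under translations and under permutations and sign changes of the coordinates. We put independent copies of the layer on the sets $\mathbb Z^d\times\{t\}$. Each *vertical* edge, joining $(x,t)$ to $(x,t+1)$, is open independently with probability $q$.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For $d\ge3$ and every symmetric layer with mean cluster size $\chi<\infty$, the model on $\mathbb Z^d\times\mathbb Z$ percolates whenever $C/\chi\le q\le1$.*

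**Theorem 3.** *There is an absolute constant $C$ such that, for $p<1/2$, the nearest-neighbour model on $\mathbb Z^2\times\{0,1\}$ percolates whenever $C/\chi_2(p)\le q\le1$.*

Thus the threshold of $\mathbb Z^2\times\{0,\dots,l\}$ is of order $1/\chi$, uniformly in $l\ge1$. This answers the question on layered graphs negatively for $d=2$. We do not treat finitely many layers for $d\ge3$, and we do not prove that $\gamma$ exists.

### Method

For Theorem 2 we apply the second moment method to paths that cross each layer once, as is classical for oriented percolation [CD]. A step through a cluster of size $N$ gets weight $h(N)/N$. The concave function $h$ is chosen to spread the weight over many scales of cluster size. This costs a constant factor in $q$, and it makes the interaction of two paths small compared with the Dirichlet form of one step. No information on critical exponents is needed.

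For Theorem 3 we show that macroscopic open paths of one layer that come close to each other are, with high probability, joined through the other layer.

The letters $c,C$ denote positive absolute constants that may change from line to line. We use the Harris and van den Berg–Kesten (BK) inequalities freely. For a function $F$ and a set $S$, we write $F(S)=\sum_{x\in S}F(x)$. Norms and inner products are those of $\ell^2(\mathbb Z^d)$ unless indicated.

## 2. Three estimates for one layer

Fix a symmetric layer with $\chi<\infty$. Let $K_x$ be the cluster of $x$, and put $N_x=|K_x|$, $K=K_0$, $N=N_0$ and $\tau(x)=\mathbb P(x\in K)$. The tree-graph inequality [AN] gives $\mathbb EN^3<\infty$. For real $m>0$, define
$$\theta(m)=\mathbb P(N\ge m),\qquad \chi_m=\mathbb E[N\wedge m]=\int_0^m\theta,\qquad v(m)=\frac{m^2}{\chi_m}.$$
Since $\chi_m$ is nondecreasing and $\chi_m/m$ is nonincreasing, $v$ is an increasing bijection of $(0,\infty)$. It satisfies $v(1)=1$ and
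$$a\,v(m)\le v(am)\le a^2v(m)\qquad(a\ge1).\tag{1}$$

We use two results of Gladkov, valid for independent bond percolation on any finite graph.

* **(G1)** [Gl, Theorem 1.1]. For distinct vertices $a,b,z$,
$$\mathbb P(a\leftrightarrow b\leftrightarrow z)^2\le8\,\mathbb P(a\leftrightarrow b)\,\mathbb P(a\leftrightarrow z)\,\mathbb P(b\leftrightarrow z).$$
This extends to infinite graphs by taking limits.
* **(G2)** [Gl, Theorem 4.3]. Reveal edges of $\omega$ one at a time, adaptively, and stop after revealing a set $\Sigma$. Obtain $\omega'$ by resampling the edges outside $\Sigma$. Let $\mathcal A,\mathcal B$ be increasing events. The probability that $\mathcal A$ has a witness in $\omega$ and $\mathcal B$ has a witness in $\omega'$, with no common edge in $\Sigma$, is at most $\mathbb P(\mathcal A)\mathbb P(\mathcal B)$.

The next lemma is a four-point version of (G1), in which the fourth point is replaced by a volume constraint. Its proof adapts Gladkov's argument; compare Hutchcroft's $k$-point inequality [H2, Theorem II.3.1]. Put
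$$\Gamma(x,y)=\big[\tau(x)\tau(y)+\tau(x)\tau(y-x)+\tau(y)\tau(y-x)\big]^{1/2},$$
and note that $\Gamma(x,x)\le\sqrt{3\tau(x)}$.

**Lemma 4.** *For all $n>0$ and $x,y\in\mathbb Z^d$,*
$$\mathbb P(x,y\in K,\ N\ge n)\le C\,\theta(n/36)\,\Gamma(x,y).$$

*Proof.* Let $\Theta(A)$ be the probability that the set $A$ lies in one cluster. Let $\Theta_n(A)$ be the probability that it lies in one cluster of size at least $n$. We claim that for $|A|\in\{2,3\}$ and $n>6$,
$$\begin{aligned}\Theta_n(A)^2\le{}& C\,\Theta(A)\sum_{\substack{A=A_1\sqcup A_2\\A_1,A_2\ne\emptyset}}\Theta_{n/6}(A_1)\Theta_{n/6}(A_2)\\&+C\sum_{z\in A}\Theta_{n/6}(A\setminus z)\sum_{\substack{A\setminus z=A_1\sqcup A_2\\A_1\ne\emptyset}}\Theta(A_1\cup z)\,\Theta_{n/6}(A_2\cup z).\end{aligned}\tag{2}$$
It suffices to prove (2) on a finite graph.

*The search.* Run a depth-first search from a fixed $o\in A$, testing only edges that lead to undiscovered vertices. Let $t(y)$ be the rank of $y$ in the order of discovery. Suppose we stop when a vertex $u$ is discovered. Let $T$ be the tree found so far, and let $P$ be its path from $o$ to $u$.

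All edges from $T\setminus P$ to the complement of $T$ have been revealed and are closed. Hence every vertex of $K_o\setminus T$ is joined to some $y\in P$ by an open path of unrevealed edges. We say that it *attaches at* $y$.

For $y\in P$, split $T$ into two edge-disjoint trees that share the vertex $y$. The tree $T_y^+$ consists of $y$ and its descendants, and $T_y^-$ is the rest together with $y$. Then
$$o\in T_y^-,\qquad u\in T_y^+,\qquad |T_y^-|=t(y),\qquad |T_y^+|=t(u)-t(y)+1.$$
If an event $E$ is determined by the stopped search and $B\subset E$, then Cauchy–Schwarz gives
$$\mathbb P(B)^2\le\mathbb P(E)\,\mathbb P(\omega\in B,\ \omega'\in B).\tag{3}$$

Now suppose that $A\subset K_o$ and $N_o\ge n$. We distinguish cases according to the last vertex $z$ of $A$ to be discovered, and according to $t(z)$.

*Case 1: $t(z)\le2n/3$.* Stop when all of $A$ is discovered. Let $E$ be the event that this happens with $z$ last, so that $\mathbb P(E)\le\Theta(A)$. Case 1 implies the event $B\subset E$ that at least $n/3$ vertices outside $T$ attach to $P$.

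Suppose $\omega,\omega'\in B$. Let $y$ be the first vertex of $P$ such that, in one of the two configurations, at least $n/6$ vertices attach at or before $y$. In the other configuration, at least $n/6$ vertices attach at or after $y$.

Put $A_1=(A\cap T_y^-)\setminus z$ and $A_2=A\setminus A_1$. Both are nonempty. The trees $T_y^-$ and $T_y^+$, extended by unrevealed edges in the respective configurations, witness the events defining $\Theta_{n/6}(A_1)$ and $\Theta_{n/6}(A_2)$. By (G2) and (3), $\mathbb P(B)^2$ is bounded by the first term of (2).

*Case 2: $t(z)>2n/3$.* Stop as soon as $A\setminus z\subset T$ and $|T|\ge n/3$. In this case that happens before $z$ is discovered. Let $E$ be the event that the search stops in this way with $z\notin T$. Then $\mathbb P(E)\le\Theta_{n/6}(A\setminus z)$.

Call $y\in P$ *admissible* if $u\in A$ or $t(y)\le n/6$. For such $y$, one of the trees $T_y^\pm$ has at least $n/6$ vertices and the other meets $A$. Let $B\subset E$ be the event that $z$ attaches at an admissible vertex.

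If $\omega,\omega'\in B$, split $T$ at the earlier of the two attachment vertices. Then $z$ attaches to one of the two trees in $\omega$ and to the other in $\omega'$. This gives witnesses for the events defining $\Theta(A_1\cup z)$ and $\Theta_{n/6}(A_2\cup z)$, for some partition of $A\setminus z$ with $A_1\neq\emptyset$. By (G2) and (3), $\mathbb P(B)^2$ is bounded by the second term of (2).

It remains to treat Case 2 when $B$ fails. Then $u\notin A$, so $t(u)=\lceil n/3\rceil$. Continue the search until $z$ is discovered, and let $y$ be the last vertex of $P$ that is an ancestor of $z$. Then $z$ attaches at $y$, so $t(y)>n/6$. Split the enlarged tree at $y$. Its two parts contain $o$ and $z$ respectively, and their sizes are
$$t(y)>n/6\quad\text{and}\quad t(z)-t(y)+1\ge t(z)-t(u)+1>n/3.$$
By BK, this case has probability at most the first sum in (2). Its probability is also at most $\Theta(A)$. So its square is bounded by the first term of (2), and (2) is proved.

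*Conclusion.* For $|A|=2$, (2) gives
$$\Theta_n(A)\le C\theta(n/6)\sqrt{\Theta(A)}.\tag{4}$$
This is trivial for $n\le6$, so it holds for all $n>0$. It proves the lemma when $\{0,x,y\}$ has two elements. The one-element case is trivial.

For $|A|=3$, let $\tau_1,\tau_2,\tau_3$ be the three two-point probabilities. Insert (4) and (G1) into (2). Each term is at most $C\theta(n/36)^2\tau_i\sqrt{\tau_j\tau_k}$ with $\{i,j,k\}=\{1,2,3\}$, and $2\tau_i\sqrt{\tau_j\tau_k}\le\tau_i\tau_j+\tau_i\tau_k$. For $n\le6$, use $\Theta(A)^2\le\tau_1\tau_2$ instead. ∎

**Lemma 5.** *If $|S|\le v(m)$, then $\tau(S)\le C\chi_m$.*

*Proof.* Lemma 4 gives $\tau(x)\le\mathbb P(x\in K,N<m)+C\theta(m/36)\sqrt{\tau(x)}$. Since $\theta(m/36)\le36\chi_m/m$, it follows that
$$\tau(x)\le2\,\mathbb P(x\in K,N<m)+C\chi_m^2/m^2.$$
Sum over $x\in S$. ∎

The third estimate combines BK with a decomposition of trees, as in [H1].

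**Lemma 6.** *For $m,k>0$ and $n=m\vee k$,*
$$\sum_x\operatorname{Cov}(\mathbf 1_{N_0\ge m},\mathbf 1_{N_x\ge k})\le7n\,\theta(n).$$

*Proof.* By translation invariance we may assume $m\ge k$. We may also assume $m>1$. Put $j=\lceil m\rceil$.

The edges of a finite tree with at least $j$ edges can be partitioned into subtrees with between $j$ and $3j$ edges each. To see this, root the tree. While more than $3j$ edges remain, take a lowest vertex with at least $j$ edges below it. Each branch at this vertex has at most $j$ edges, so we can remove a union of branches with between $j$ and $2j$ edges.

Suppose $N_0\ge m$. Call $x$ *bad* if $N_x\ge k$ but the events $\{N_0\ge m\}$ and $\{N_x\ge k\}$ do not occur disjointly. Bad vertices lie in $K_0$. If $N_0>j$, partition a spanning tree of $K_0$ as above, and fix a piece containing $0$. Every bad vertex lies in this piece. So in all cases there are at most $3j+1\le7m$ bad vertices.

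By BK, the covariance at $x$ is at most $\mathbb P(N_0\ge m,\ x\text{ is bad})$. Sum over $x$. ∎

## 3. Weights and a Hardy inequality

In Sections 3 and 4 we assume $d\ge3$. Let $0<\varepsilon\le6^{-5}$ and $\delta=(e^{1/\varepsilon}-1)^{-1}$. **The constants $c,C$ do not depend on $\varepsilon$.** Define
$$h(n)=\varepsilon\int_0^n\frac{dm}{\chi_m+\delta\chi},\qquad w(n)=\frac{h(n)}n,\qquad w_*=\frac{\varepsilon}{\delta\chi}.$$
The function $h$ is increasing and concave, $w$ is nonincreasing, and $w\le w_*$. Moreover,
$$\mathbb Eh(N)=\int_0^\infty h'(m)\theta(m)\,dm=\varepsilon\log(1+1/\delta)=1.$$
Let $\widehat{\mathbb P}$ be the probability measure with density $h(N)$, and put $\rho(m)=\widehat{\mathbb P}(N\ge m)$. For $0<\eta\le1$,
$$w(m)\le\frac1{\chi_m},\qquad w(m/\eta)\le\frac{\eta+\varepsilon}{\chi_m},\qquad \rho(m)\ge1-mw_*.\tag{5}$$
The first bound follows by taking expectations in $h(N)\ge w(m)(N\wedge m)$. The second follows from $w(m/\eta)\le\eta w(m)+h'(m)$. The third follows from $h(m)\le mw_*$.

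Next, write
$$h(N)\mathbf 1_{N\ge n}=h(n)\mathbf 1_{N\ge n}+\int_n^\infty h'(t)\mathbf 1_{N\ge t}\,dt$$
and apply Lemma 4 to each term. Since $h(36N)\le36h(N)$, we get
$$\widehat{\mathbb P}(x,y\in K,\ N\ge n)\le C\rho(n/36)\,\Gamma(x,y).\tag{6}$$

Define the random kernel
$$W(x,y)=w(N_x)\mathbf 1_{x\leftrightarrow y}.$$
It is symmetric, with row sums $h(N_x)$. It is positive semidefinite, because
$$\langle F,WF\rangle=\sum_{\text{clusters }Q}w(|Q|)F(Q)^2.$$
Its mean $D(x)=\mathbb EW(0,x)$ is a probability distribution, invariant under permutations and sign changes of the coordinates. The associated Dirichlet form is
$$\mathcal E(F)=\tfrac12\sum_{x,y}D(y-x)(F(x)-F(y))^2=\|F\|^2-\mathbb E\langle F,WF\rangle.$$

The following lemma uses only the symmetry of $D$. It is the only place where $d\ge3$ is needed.

**Lemma 7.** *Let $a>0$ and $b\ge8$, and suppose that $D(\mathbb Z^d\setminus B)\ge a$ whenever $|B|\le b$. If $f\in\ell^2$ satisfies $f\ge1$ on a finite set $S$, and $\sigma\ge|S|\vee b$, then*
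$$\mathcal E(f)\ge c\,a\,(b/\sigma)^{2/3}|S|.$$

*Proof.* Write $\widetilde g$ for the Fourier transform of $g$, and $|\cdot|$ for normalised Haar measure on a torus. Put $T_u=\{\xi\in\mathbb T^d:1-\widetilde D(\xi)\le u\}$.

Let $t$ be the $(\lfloor b\rfloor+1)$-th largest value of $D$, and let $D'=D\wedge t$. The mass $a'$ of $D'$ is at least $a\vee bt$, so $\|D'\|^2\le a'^2/b$. Since $1-\widetilde D\ge a'-\widetilde{D'}$, we have $\widetilde{D'}\ge a'/2$ on $T_{a/2}$. Parseval's identity gives
$$|T_{a/2}|\le4/b<1.\tag{7}$$

Partition the coordinates into three blocks of size $\lfloor d/3\rfloor$ and at most two singletons. Let $\pi_j$ be the projection onto the $j$-th block, and put $\alpha_j=|\pi_jT_u|$. By symmetry, $\alpha_1=\alpha_2=\alpha_3\le\alpha_j$ for every $j$.

The function $\varphi=(1-\widetilde D)^{1/2}$ is subadditive, because $\varphi(\xi)^2=\frac12\sum_xD(x)|1-e^{i\xi\cdot x}|^2$. For $\xi\in T_u$, the point $2\pi_j\xi$ is the sum of $\xi$ and a reflection of $\xi$. Hence $\varphi(2\pi_j\xi)\le2\sqrt u$. The set $\{2\pi_j\xi:\xi\in T_u\}$ has measure at least $\alpha_j$ in its subtorus, since doubling preserves Haar measure.

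Kneser's inequality [Kn] states that $|A+B|\ge\min(1,|A|+|B|)$ for nonempty compact subsets of a torus. So the $k$-fold sumset of the last set has measure at least $\min(1,k\alpha_j)$. The product of these sumsets over the at most five blocks lies in $T_{100k^2u}$.

If $100k^2u\le a/2$, then (7) gives $\prod_j\min(1,k\alpha_j)\le4/b<1$. This forces $k\alpha_1<1$, and therefore $k^3|T_u|\le k^3\prod_j\alpha_j\le4/b$. Taking $k$ maximal, we obtain
$$|T_u|\le C(u/a)^{3/2}/b\qquad(0<u\le a/200).$$

Now fix $u=(a/200)(b/\sigma)^{2/3}$. Summing the last bound over dyadic levels gives $\int_{T_u}(1-\widetilde D)^{-1}\le C/(u\sigma)$. By Cauchy–Schwarz and Parseval,
$$|S|^2\le\langle f,\mathbf 1_S\rangle^2\le\mathcal E(f)\int\frac{|\widetilde{\mathbf 1_S}|^2}{1-\widetilde D}\le\mathcal E(f)\Big(\frac{|S|}u+\frac{C|S|^2}{u\sigma}\Big)\le\frac{C|S|}u\,\mathcal E(f).\qquad∎$$

From now on $F$ is a nonnegative function in $\ell^2(\mathbb Z^d)$. List its support as $x_1,x_2,\dots$ with $F(x_i)$ nonincreasing. Put $F^*(t)=F(x_i)$ for $t\in[i-1,i)$, and $F^*=0$ after the list ends. Write $m_i=v^{-1}(i)$ and $\Phi(m)=F^*(v(m))$. Define
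$$\mathcal H(F)=\widehat{\mathbb E}\int_0^{v(N)}F^*(t)^2\,dt=\int_0^\infty\rho(m)\Phi(m)^2v'(m)\,dm.$$
Since $\rho(1)=1$, and $v'(m)\ge v(m)/m$ almost everywhere by (1), we have
$$\mathcal H(F)\ge\sum_i\rho(m_i)F(x_i)^2\ge\|F\|_\infty^2,\qquad \mathcal H(F)\ge\int_0^\infty\rho(m)v(m)\Phi(m)^2\,\frac{dm}m.\tag{8}$$

**Proposition 8.** *There is an absolute $c_0>0$ such that, if $w_*\le c_0$, then $\mathcal H(F)\le C\mathcal E(F)$.*

*Proof.* Call $m$ *regular* if $\rho(m/36)\le240\rho(m)$. Note that $D(B)=\widehat{\mathbb E}[|K\cap B|/N]$. For $|B|\le v(m)$, (6), Cauchy–Schwarz and Lemma 5 give
$$\begin{aligned}D(\mathbb Z^d\setminus B)&\ge\rho(m)-\frac1m\sum_{x\in B}\widehat{\mathbb P}(x\in K,N\ge m)\\&\ge\rho(m)-C\rho(m/36)\sqrt{|B|/v(m)}.\end{aligned}$$
So there is an absolute $c_1\in(0,1)$ such that, for regular $m$,
$$D(\mathbb Z^d\setminus B)\ge\rho(m)/2\quad\text{whenever }|B|\le c_1v(m).\tag{9}$$
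Put $v_0=8/c_1$, $c_0=1/(2v_0)$ and $m_*=v^{-1}(v_0)\le v_0$. By (5), $\rho(m_*)\ge1/2$.

Let $S$ be finite and nonempty, and let $f\in\ell^2$ satisfy $f\ge1$ on $S$. Put $\sigma=|S|\vee v_0$. Choose $m\in[m_*,v^{-1}(\sigma)]$ to maximise the upper semicontinuous function $\rho(m)v(m)^{2/3}$. Since $\rho(m_*)\ge1/2$,
$$\rho(m')v(m')^{2/3}\le2\rho(m)v(m)^{2/3}\qquad\text{for all }0<m'\le v^{-1}(\sigma).$$
Taking $m'=m/36$ and using (1) shows that $m$ is regular, because $2\cdot36^{4/3}<240$. The same inequality gives
$$\widehat{\mathbb E}[v(N)\wedge|S|]\le\int_0^\sigma\rho(v^{-1}(t))\,dt\le6\rho(m)v(m)^{2/3}\sigma^{1/3}.$$
By (9), Lemma 7 applies with $a=\rho(m)/2$ and $b=c_1v(m)$. Since $|S|\ge\sigma/v_0$, we conclude that
$$\widehat{\mathbb E}[v(N)\wedge|S|]\le C\mathcal E(f).\tag{10}$$

We finish with Maz'ya's truncation argument. For $k\in\mathbb Z$, let $f_k=(F-2^k)_+\wedge2^k$ and $S_k=\{F>2^{k+1}\}$. Then $f_k=2^k$ on $S_k$. The $f_k$ are nondecreasing functions of $F$ with sum $F$, so $\sum_k\mathcal E(f_k)\le\mathcal E(F)$. By (10),
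$$\begin{aligned}\mathcal H(F)&=\int_0^\infty2t\,\widehat{\mathbb E}\big[v(N)\wedge|\{F>t\}|\big]\,dt\\&\le12\sum_k4^k\,\widehat{\mathbb E}[v(N)\wedge|S_k|]\le C\sum_k\mathcal E(f_k)\le C\mathcal E(F).\qquad∎\end{aligned}$$

## 4. Proof of Theorem 2

### 4.1. The cluster of the origin

For $0<\eta\le1/36$, write $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to $\{x_i:i\le v(\eta N)\}$. This decomposition is random, and $F_2\le\Phi(\eta N)$ everywhere.

**Lemma 9.** *We have*
$$\widehat{\mathbb E}[w(N)F_1(K)^2]\le C(\eta+\varepsilon)\mathcal H(F),\qquad \widehat{\mathbb E}[w(N)F(K)^2]\le C\mathcal H(F).$$

*Proof.* Expand $F_1(K)^2$. The pair $(x_i,x_j)$ contributes only when $N\ge m_{i\vee j}/\eta$. By (5) and (6),
$$\widehat{\mathbb E}[w(N)F_1(K)^2]\le C(\eta+\varepsilon)\sum_{i,j}F(x_i)F(x_j)\,\frac{\rho(m_{i\vee j})}{\chi_{m_{i\vee j}}}\,\Gamma(x_i,x_j).\tag{11}$$
For integers $a\ge0$, let $I_a=\{i:2^a\le\chi_{m_i}<2^{a+1}\}$. A finite subset of $I_a$ with largest element $i$ has at most $i=v(m_i)$ elements. So Lemma 5 gives $\sum_{i\in I_a}\tau(x_i-z)\le C2^a$ for every $z$. Hence
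$$\sum_{i\in I_a,\,j\in I_b}\Gamma(x_i,x_j)^2\le C2^{a+b}.$$
Put $G_a^2=\sum_{i\in I_a}\rho(m_i)F(x_i)^2$. Use $\rho(m_{i\vee j})\le\sqrt{\rho(m_i)\rho(m_j)}$, and apply Cauchy–Schwarz on each block $I_a\times I_b$. By (8), the sum in (11) is at most
$$C\sum_{a,b}2^{-|a-b|/2}G_aG_b\le C\sum_aG_a^2\le C\mathcal H(F).$$
This proves the first bound.

For the second, take $\eta=1/36$. By (5) and (1),
$$w(N)F_2(K)^2\le v(N)\Phi(\eta N)^2\le\eta^{-2}\int_0^{v(\eta N)}F^*(t)^2\,dt.$$
Take expectations and use $F(K)^2\le2F_1(K)^2+2F_2(K)^2$. ∎

### 4.2. The effect of the bias is small

**Proposition 10.** *We have*
$$\widehat{\mathbb E}\langle F,WF\rangle\le\mathbb E\langle F,WF\rangle+C\varepsilon^{1/5}\mathcal H(F).$$

*Proof.* We couple $\mathbb P$ and $\widehat{\mathbb P}$ by an exploration, in the spirit of [V]. Sample $m$ with density $h'(m)\theta(m)$. Independently, take independent uniform variables $U_e$ on $[0,1]$. Put $\omega(e)=\mathbf 1\{U_e\le p_e\}$, where $p_e$ is the probability of the edge $e$.

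Build $\hat\omega$ as follows. As long as the cluster of $0$ built so far has fewer than $m$ vertices, take the first unprocessed edge $e$ leaving it, in a fixed enumeration. Declare $e$ open in $\hat\omega$ if $U_e$ is at most the conditional probability that $e$ is open, given the states assigned so far and the event $N\ge m$. By Harris's inequality, this probability is at least $p_e$. The procedure stops almost surely. Put $\hat\omega=\omega$ on all remaining edges.

Given $m$, the configuration $\hat\omega$ has law $\mathbb P(\cdot\mid N\ge m)$ and $\omega$ has law $\mathbb P$. Averaging over $m$, we see that $\hat\omega$ has law $\widehat{\mathbb P}$.

Hats will denote quantities computed in $\hat\omega$. We have $\hat\omega\ge\omega$, and the two differ only on edges inside $\hat K$. So $\hat K$ is a union of $\omega$-clusters $Q$, and all other clusters agree. We must therefore bound the mean of
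$$X=w(\hat N)F(\hat K)^2-\sum_{Q\subset\hat K}w(|Q|)F(Q)^2.$$

Split $F=F_1+F_2$ according to $\hat N$. For $0<\lambda\le1$,
$$X\le(1+\lambda^{-1})w(\hat N)F_1(\hat K)^2+\lambda w(\hat N)F(\hat K)^2+X_2,\tag{12}$$
where $X_2$ is defined like $X$, with $F_2$ in place of $F$. By Cauchy–Schwarz, $F_2(\hat K)^2/\hat N\le\sum_QF_2(Q)^2/|Q|$. Thus
$$\begin{aligned}X_2&\le\sum_{Q\subset\hat K}\big(h(\hat N)-h(|Q|)\big)\frac{F_2(Q)^2}{|Q|}\\&\le\Phi(\eta\hat N)^2\sum_x\int_0^\infty h'(k)\,\mathbf 1\{N_x<k\le\hat N_x\}\,dk.\end{aligned}$$
When the indicator equals $1$, we have $x\in\hat K$ and $\hat N\ge m\vee k$. Also,
$$\theta(m)\,\mathbb P(N_x<k\le\hat N_x\mid m)=\operatorname{Cov}(\mathbf 1_{N_0\ge m},\mathbf 1_{N_x\ge k}).$$
Since $\Phi$ is nonincreasing, Lemma 6 gives
$$\begin{aligned}\mathbb EX_2&\le7\iint h'(m)h'(k)\,(m\vee k)\,\theta(m\vee k)\,\Phi(\eta(m\vee k))^2\,dk\,dm\\&=14\int_0^\infty h'(m)h(m)\,m\,\theta(m)\,\Phi(\eta m)^2\,dm.\end{aligned}$$
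Now $h(m)\theta(m)\le\rho(m)\le\rho(\eta m)$, and $mh'(m)\le\varepsilon v(m)/m\le\varepsilon\eta^{-2}v(\eta m)/m$. By (8),
$$\mathbb EX_2\le14\,\varepsilon\eta^{-2}\mathcal H(F).$$
Together with (12) and Lemma 9, this yields
$$\mathbb EX\le C\Big(\frac{\eta+\varepsilon}\lambda+\lambda+\frac\varepsilon{\eta^2}\Big)\mathcal H(F).$$
Take $\lambda=\varepsilon^{1/5}$ and $\eta=\varepsilon^{2/5}\le1/36$. ∎

Now fix $\varepsilon$ to be a sufficiently small absolute constant. Then $w_*$ is an absolute constant divided by $\chi$. If $w_*\le c_0$, Propositions 8 and 10 give an absolute $c_2>0$ such that
$$\widehat{\mathbb E}\langle F,WF\rangle\le\|F\|^2-2c_2\mathcal H(F).\tag{13}$$

Let $F^\circ$ be $F$ with its value at $0$ replaced by zero. For $\lambda>0$,
$$\langle F,WF\rangle\le\langle F^\circ,WF^\circ\rangle+\lambda w(N)F^\circ(K)^2+(1+\lambda^{-1})w_*F(0)^2.$$
Apply (13) and Lemma 9 to $F^\circ$, and take $\lambda$ to be a small absolute constant. We obtain an absolute $C_1$ such that
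$$\widehat{\mathbb E}\langle F,WF\rangle\le\|F^\circ\|^2-c_2\mathcal H(F^\circ)+C_1w_*F(0)^2.\tag{14}$$

### 4.3. The second moment

Choose the constant in Theorem 2 so large that $C/\chi\le q\le1$ implies both $w_*\le c_0$ and $C_1w_*\le q/2$.

Let $W_t$ be the kernel $W$ in layer $t$. Let $\zeta_t(x)$ be $1/q$ times the indicator that the edge from $(x,t-1)$ to $(x,t)$ is open. With $y_0=0$, put
$$Z_n=\sum_{y_1,\dots,y_n}\ \prod_{t=1}^n\zeta_t(y_{t-1})W_t(y_{t-1},y_t).$$
Then $\mathbb EZ_n=1$, and $Z_n>0$ implies that the origin is joined to layer $n$. Since $\mathbb P(Z_n>0)\ge1/\mathbb EZ_n^2$, it suffices to bound $\mathbb EZ_n^2$ uniformly in $n$.

Let $\Xi$ be the diagonal operator with entry $1/q$ at $0$ and entry $1$ elsewhere. Put
$$M(u,u')=\sum_y\mathbb E[W(0,y)W(u,y+u')].$$
This kernel is nonnegative, and it is symmetric by translation invariance. Following the difference of two paths gives
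$$\mathbb EZ_n^2=((\Xi M)^n\mathbf 1)(0).$$

We need two facts about $M$. First, write $F_y=F(\cdot-y)$. Since $W$ is positive semidefinite,
$$\begin{aligned}\langle F,MF\rangle&=\sum_y\mathbb E[W(0,y)\langle F,WF_y\rangle]\\&\le\tfrac12\sum_y\mathbb E\big[W(0,y)\big(\langle F,WF\rangle+\langle F_y,WF_y\rangle\big)\big]=\widehat{\mathbb E}\langle F,WF\rangle.\end{aligned}\tag{15}$$
In the last step we translated the second term by $-y$ and used $\sum_yW(0,y)=h(N)$.

Second, $(M\mathbf 1)(u)=\mathbb E[h(N_0)h(N_u)]$. Given $K_0$ with $u\notin K_0$, the cluster of $u$ is a percolation cluster in a subgraph. So the conditional mean of $h(N_u)$ is at most $1$, and
$$(M\mathbf 1)(u)\le\mathbf 1_{u\ne0}+V(u),\qquad V(u):=\mathbb E[h(N)^2;\,u\in K].$$
Here $\|V\|_1\le w_*^2\,\mathbb EN^3<\infty$. In particular, $M$ is bounded on $\ell^1$ and on $\ell^2$.

Iterating the inequality $\Xi M\mathbf 1\le\mathbf 1+\Xi V$ and using symmetry, we get
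$$\mathbb EZ_n^2\le1+\langle g,V\rangle,\qquad g:=\sum_{k=0}^{n-1}(\Xi M)^k\,\Xi\,\mathbf 1_{\{0\}}.$$
The function $g$ is nonnegative, lies in $\ell^2$, and satisfies $\Xi^{-1}g\le\mathbf 1_{\{0\}}+Mg$. Take the inner product with $g$ and apply (15) and (14):
$$q\,g(0)^2+\|g^\circ\|^2\le g(0)+\|g^\circ\|^2-c_2\mathcal H(g^\circ)+\tfrac q2\,g(0)^2.$$
Hence $g(0)\le2/q$. By (8), also $\|g^\circ\|_\infty^2\le\mathcal H(g^\circ)\le2/(c_2q)$. So $\mathbb EZ_n^2\le1+\|g\|_\infty\|V\|_1$ is bounded uniformly in $n$. This proves Theorem 2. ∎

## 5. Two planar layers: proof of Theorem 3

We must show that $\mathbb Z^2\times\{0,1\}$ percolates when $q\chi$ is large enough. Since $q\le1$, we may assume $p\in[1/4,1/2)$. Let $\omega_0$ be the configuration in layer $0$.

Distances are in the supremum norm. Let $\Lambda_r(z)$ be the box of radius $r$ about $z$, let $\Lambda_r=\Lambda_r(0)$, and let $A(R,R')=\{x:R\le|x|\le R'\}$. Let $\pi(r,R)$ be the probability that $\Lambda_r$ is joined to $\partial\Lambda_R$ in one layer, and put $\pi(R)=\pi(0,R)$.

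We use the following standard facts of near-critical planar percolation [K2]; see also [No]. The characteristic length $L=L(p)$ satisfies, uniformly in $p\in[1/4,1/2)$:

* **(P1)** For every $k$ there is $c_k>0$ such that a rectangle with sides at most $kL$ and aspect ratio at most $k$ is crossed, in either given direction, with probability in $[c_k,1-c_k]$.
* **(P2)** For $1\le r\le R\le L$, we have $c(r/R)^{1/2}\le\pi(r,R)\le C\pi(R)/\pi(r)$.
* **(P3)** $\chi\le CL^2\pi(L)^2$.

By (P3), $L$ is large when $q\chi$ is large.

### 5.1. Sockets

Call an integer $r$ *active* if $12\le r\le L/3$ and $\mu:=qr^2\pi(r)^2\ge1$. Fix an active $r$. Let $Y$ count the points $x\in\Lambda_r(z)$ whose vertical edge is open and which are joined to $\partial\Lambda_{2r}(z)$ in each of the two layers. Let $J_z=\{Y>0\}$.

By (P2), $\mathbb EY\ge qr^2\pi(3r)^2\ge c\mu$. Consider two points of $\Lambda_r(z)$ at distance $k\ge1$. In one layer, both are joined to $\partial\Lambda_{2r}(z)$ with probability at most $\pi(\lfloor k/3\rfloor)^2\pi(2k,r)$ if $k\le r/4$, and at most $\pi(\lfloor r/12\rfloor)^2$ otherwise. By (P2), both bounds are at most $C(r/k)^{1/2}\pi(r)^2$. Therefore
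$$\mathbb EY^2\le\mathbb EY+Cq^2r^2\pi(r)^4\sum_{k=1}^{2r}k\cdot\frac rk\le\mathbb EY+C\mu^2.$$
Hence $\mathbb P(J_z)\ge2\alpha_0$ for an absolute $\alpha_0>0$.

A *ring of $z$* is an open circuit in $\Lambda_{2r}(z)\setminus\Lambda_r(z)$ surrounding $z$. Call $z$ a *socket* if it has a ring in layer $0$ and $\mathbb P(J_z\mid\omega_0)\ge\alpha_0$. Both conditions are increasing in $\omega_0$ and depend only on $\Lambda_{2r}(z)$. The second has probability at least $\alpha_0$. By (P1) and Harris's inequality, $z$ is a socket with probability at least $c$.

**Lemma 11.** *There are absolute constants $n\in\mathbb N$ and $\alpha>0$ with the following property. Let $r$ be active and $R=20nr\le L$. Then there is an event of probability at least $1-10^{-4}$, determined by $\omega_0$ in $A(R,4R)$, on which any two $\omega_0$-open paths $P,P'$ crossing this annulus satisfy*
$$\mathbb P\big(P\leftrightarrow P'\text{ in }A(R,4R)\times\{0,1\}\ \big|\ \omega_0\big)\ge\alpha.$$

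*Proof.* Every crossing of the annulus contains a crossing, in the short direction, of $Q=[R,2R]\times[-2R,2R]$ or of one of its three rotations. Call an open crossing of such a rectangle *plugged* if it is joined in layer $0$, within $A(R,3R)$, to a ring of a socket $z$ with $\Lambda_{2r}(z)\subset A(R,3R)$. Our event is that all these crossings are plugged.

*The event is likely.* Let $P_1$ be the lowest open left-right crossing of $Q$. Let $P_{i+1}$ be the lowest one above $P_i$ and vertex-disjoint from it, for as long as one exists. Every open left-right crossing meets some $P_i$. By (P1) and BK, the expected number of the $P_i$ is at most $C$.

Condition on $P_1,\dots,P_i$. The edges above $P_i$ in the strip $[R,2R]\times\mathbb Z$ keep their product law. Resample all other edges, to obtain a configuration $\omega'$ with the product law.

For $1\le j\le n$, put $a_j=R+(20j-10)r$. Let $b_j$ be the greatest height of $P_i$ in $[a_j-3r,a_j+3r]\times\mathbb Z$, and put $z_j=(a_j,b_j+3r)$. Then $\Lambda_{2r}(z_j)$ lies strictly above $P_i$, and $P_i$ meets $\Lambda_{3r}(z_j)$. The boxes $\Lambda_{6r}(z_j)$ are disjoint. They lie in $A(R,3R)$ and in the interior of the strip.

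Let $E_j$ be the event that, in $\omega'$:

* $z_j$ is a socket;
* an open circuit in $\Lambda_{6r}(z_j)\setminus\Lambda_{3r}(z_j)$ surrounds $z_j$;
* $\Lambda_r(z_j)$ is joined to $\partial\Lambda_{6r}(z_j)$.

The events $E_j$ are conditionally independent, and each has conditional probability at least $c$.

On $E_j$, the point $z_j$ is a socket of $\omega_0$. The circuit meets $P_i$, so an $\omega'$-open path in $\Lambda_{6r}(z_j)$ leads from $\Lambda_r(z_j)$ to $P_i$. Until it first meets $P_i$, this path uses only edges above $P_i$. That part is therefore $\omega_0$-open, and it meets every ring of $z_j$. So $P_i$ is plugged.

Our event thus fails with probability at most $C(1-c)^n$. Fix $n$ so that this is at most $10^{-4}$.

*The connection.* On our event, $P$ and $P'$ are joined to rings of sockets $z$ and $z'$. Require $J_z\cap J_{z'}$. Require also that layer $1$ contains rings of $z$ and $z'$, an open circuit around the origin in $A(3R,4R)$, and open paths within $A(R,4R)$ from $\Lambda_r(z)$ and from $\Lambda_r(z')$ to $\partial\Lambda_{4R}$. Together these events join $P$ to $P'$.

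Given $\omega_0$, they are all increasing in the remaining edges. By Harris's inequality and (P1), their intersection has conditional probability at least $\alpha_0^2$ times a positive constant depending only on $n$. ∎

### 5.2. Gluing nearby paths

**Lemma 12.** *For $a,\kappa\in(0,1)$ there is $b=b(a,\kappa)\in(0,a)$ such that the following holds when $q\chi$ is large enough in terms of $a$ and $\kappa$. With probability at least $1-\kappa$, the configuration $\omega_0$ has this property: any two open paths $P,P'$ in $\Lambda_{2L}$, with diameters at least $aL$ and at distance at most $bL$, satisfy*
$$\mathbb P\big(P\leftrightarrow P'\text{ in }\Lambda_{3L}\times\{0,1\}\ \big|\ \omega_0\big)\ge1-\kappa.$$

*Proof.* Let $\ell$ be a large integer, and put
$$b=\frac{a\,5^{-\ell}}{20},\qquad r_j=5^j\Big\lceil\frac{bL}{20n}\Big\rceil,\qquad R_j=20nr_j\qquad(0\le j\le\ell).$$
When $q\chi$ is large, we have $bL\le R_0\le2bL$ and hence $8R_\ell<aL$. All the $r_j$ are then active, because (P3) gives $qr^2\pi(r)^2\ge c(r/L)^2q\chi$ for $r\le L$.

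Cover $\Lambda_{2L}$ by at most $Cb^{-2}$ boxes $\Lambda_{R_0}(y)$ with $y\in\Lambda_{2L}$. For each $y$, the annuli $y+A(R_j,4R_j)$, $1\le j\le\ell$, are disjoint. So the probability that the event of Lemma 11 fails in at least half of them is at most $2^\ell10^{-2\ell}=50^{-\ell}$. The probability that this happens for some $y$ is at most $Cb^{-2}50^{-\ell}\le Ca^{-2}2^{-\ell}$.

Suppose it happens for no $y$. Given $P$ and $P'$, there is a $y$ such that both paths meet $\Lambda_{2R_0}(y)$. Both also leave $\Lambda_{4R_\ell}(y)$, so they cross all $\ell$ annuli. Given $\omega_0$, connections within different annuli are independent. The conditional probability that the paths are not joined is therefore at most $(1-\alpha)^{\ell/2}$.

Choose $\ell$ so that both error bounds are at most $\kappa$. ∎

### 5.3. Renormalisation

To $u\in\mathbb Z^2$ associate the square $Lu+[0,L]^2$. To an edge $e$ of $\mathbb Z^2$ associate the $2L\times L$ rectangle formed by the squares of its endpoints.

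Let $P_e$ be a path in layer $0$ crossing this rectangle in the long direction with as few closed edges as possible. Deleting its closed edges cuts $P_e$ into open *pieces*, some of which may be single vertices. Let $P_e^*$ be a piece of largest diameter. Ties are broken by a fixed rule.

Call $u$ *good* if the four pieces $P_e^*$, $e\ni u$, are joined to each other in $\Lambda_{3L}(Lu)\times\{0,1\}$. The good sites form a process whose range of dependence is an absolute constant. An infinite path of good sites yields an infinite open cluster. By [LSS], it suffices to show that $\mathbb P(0\text{ is good})\to1$ as $q\chi\to\infty$.

Fix an integer $T\ge2$. Suppose $P_e$ has at least $T$ closed edges. For $0\le i<T$, consider the vertices of the rectangle that can be reached from its starting side using at most $i$ closed edges. The edges leaving these sets form $T$ disjoint closed cutsets. By (P1) and BK, this has probability at most $(1-c)^T$.

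Assume now that each of the four paths $P_e$, $e\ni0$, has fewer than $T$ closed edges. There are at most $k=4T$ pieces in total. For large $L$, each $P_e^*$ has diameter at least $L/T$. The union of the four paths is connected, because two of them cross $[0,L]^2$ horizontally and two cross it vertically.

Fix $\kappa\in(0,1)$. Put $a_0=1/T$ and $a_{i+1}=b(a_i,\kappa)/(2k)$. With probability at least $1-(k+1)\kappa$, the property in Lemma 12 holds for each of $a_0,\dots,a_k$. Assume this too, and condition on $\omega_0$.

By the pigeonhole principle, there is an $i\le k$ such that no piece has diameter in $[a_{i+1}L,a_iL)$. Call a piece *long* if its diameter is at least $a_iL$. The four pieces $P_e^*$ are long.

Any two pieces are linked by a chain of distinct pieces with consecutive distances at most $1$. Delete the pieces that are not long from such a chain. This shows that any two long pieces are linked by a chain of long pieces with consecutive distances at most
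$$k(a_{i+1}L+1)\le b(a_i,\kappa)L,$$
provided $L$ is large. By Lemma 12 and a union bound, all long pieces are joined with conditional probability at least $1-k^2\kappa$.

Thus, for large $q\chi$,
$$\mathbb P(0\text{ is not good})\le4(1-c)^T+(k^2+k+1)\kappa.$$
Taking $T$ large and then $\kappa$ small proves Theorem 3. ∎

## 6. Proof of Theorem 1

The lower bound is [SS, Theorem 1].

For $s=1$, there is an absolute $C_0$ such that percolation occurs whenever $C_0/\chi\le q\le1$. For $d\ge3$ this is Theorem 2, and for $d=2$ it follows from Theorem 3. For $d=1$, percolation occurs when $p+q>1$ [K1], and $\chi=(1+p)/(1-p)$. This proves the upper bound for $s=1$.

For $s\ge2$ we use [GPS, Proposition 1]. It states that replacing two coordinate directions with parameters $q_1,q_2$ by one direction with parameter $1-(1-q_1)(1-q_2)$ does not increase the percolation probability.

Suppose $\chi\ge2C_0$, and put $q=2C_0/(s\chi)$. Merging the $s$ directions gives $\mathbb Z^d\times\mathbb Z$ with vertical parameter
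$$1-(1-q)^s\ge1-e^{-2C_0/\chi}\ge C_0/\chi.$$
That model percolates, so $q_c\le2C_0/(s\chi)$.

Suppose instead that $\chi<2C_0$. It suffices to show $q_c\le3/s$, since $3/s\le6C_0/(s\chi)$. This is trivial for $s\le3$. For $s\ge4$, take $q=3/s$ and merge the $s$ directions into two groups, each of size at least $s/3$. We obtain a square lattice with both parameters at least $1-e^{-1}>1/2$, which percolates.

The statement on exponents follows by taking logarithms. ∎
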